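\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}[them]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[them]{Definition}
\newtheorem{rmk}[them]{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\aA}{\mathcal{A}}
\newcommand{\bB}{\mathcal{B}}
\newcommand{\hH}{\mathcal{H}}
\newcommand{\kK}{\mathcal{K}}
\newcommand{\ho}{\mathbin{\hat\otimes}}
\newcommand{\clif}{\mathbb{C}\ell_1}
\newcommand{\Id}{\mathrm{Id}}

\title{Poincar\'e duality in twisted $K$-theory from a single homotopy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We give a short proof of Tu's equivariant Poincar\'e duality theorem in
twisted $K$-theory. One explicit homotopy shows that the duality map is
injective. The same homotopy, for the dual twist, shows that it is surjective.
\end{abstract}

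\section*{Introduction}
In \cite{Tu}, Tu proved that if $\aA$ is a graded Dixmier-Douady bundle over a
compact manifold $M$, equivariant under a compact Lie group, then the section
algebras of $\aA$ and $\tau\ho\aA^{op}$ are dual in equivariant $KK$-theory.
Here $\tau$ is the Clifford bundle of $M$. The untwisted theorem is due to
Connes and Skandalis \cite{CS84} and to Kasparov \cite{Kas88}. Echterhoff,
Emerson and Kim \cite{EEK} found the twisted theorem independently, under
slightly different hypotheses. They also treat noncompact manifolds and more
general bundles, and Emerson and Meyer \cite{EM} extended the method to
groupoids.

The proofs in \cite{Tu,EEK} start from Kasparov's formula
$\theta\otimes_{C_\tau}D=1$ and have three further ingredients.
\begin{enumerate}
\item An equivariant transport of $\aA$ along geodesics. It comes from the
cohomological classification of stable bundles or, for smooth bundles, from an
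invariant connection.
\item A homotopy of Kasparov products which moves the twisted version of
$\theta$ past an arbitrary $KK$-class. This extends \cite[Lemma~4.5]{Kas88}.
\item A second homotopy, which rotates one copy of the Clifford algebra into
another. This extends \cite[Lemma~4.6]{Kas88}.
\end{enumerate}

We start from the same formula, and use neither Kasparov's two lemmas nor his
duality theorem. In place of (1), we extend one rank one projection from the
diagonal of $M\times M$ to a neighbourhood. In place of (2), we deform one
explicit bimodule along geodesics, keeping the operator fixed. Step (3)
disappears. Indeed, the twists $\aA$ and $\tau\ho\aA^{op}$ enter the duality
pairing symmetrically, so the second half of the theorem for one of them is the
first half for the other.

Expressing a duality by two ``zigzag'' identities is standard; see \cite{BMRS}
and \cite[Section~5]{EM}. Deforming along geodesics is Kasparov's idea, and
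using a symmetry to make a one-sided inverse two-sided is in the spirit of
Atiyah's proof of Bott periodicity \cite{At68}. We have not found the exchange
of the two twists used for this purpose in the literature.

\section{Preliminaries}
Throughout, $G$ is a compact Lie group acting smoothly on a compact manifold
$M$ without boundary. We work with separable $\mathbb{Z}/2\mathbb{Z}$-graded
$G$-$C^*$-algebras, and $\ho$ is the minimal graded tensor product.

We write Kasparov products from left to right: if $x\in KK_G(A,B)$ and
$y\in KK_G(B,C)$, then $xy\in KK_G(A,C)$. The exterior product is written
$x\otimes y$, and $s$ denotes any graded flip
$a\otimes b\mapsto(-1)^{|a||b|}b\otimes a$. These operations make $KK_G$ a
symmetric monoidal category. In particular, flips are natural and
\begin{equation}\label{eqn:interchange}
(x\otimes1)(1\otimes y)=x\otimes y=(1\otimes y)(x\otimes 1).
\end{equation}
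The same holds for the $C(M)$-linear theory
$KK_{M\rtimes G}=\mathcal{R}KK^G(M;\cdot,\cdot)$, with the tensor product
$\otimes_M$ over $C(M)$. We only need it for locally trivial bundles. See
\cite[Section~2]{Kas88} and \cite[Section~3]{EM} for these facts. The class
$1_C\otimes_Mx$ is denoted by $\sigma_{M,C}(x)$ in \cite{Kas88,Tu}. We use the
same symbol for a class in $KK_{M\rtimes G}$ and its image in $KK_G$.

We compute products on cycles only in the elementary case where the second
factor is a homomorphism or a Morita equivalence. If $E$ is the corresponding
bimodule, then
\begin{equation}\label{eqn:elementary}
[(N,F)]\,[E]=[(N\ho_BE,F\ho1)].
\end{equation}
Since $KK^1_G(A,B)=KK_G(A,B\ho\clif)$, it is enough to consider classes of
degree $0$.

\section{Graded twists and twisted $K$-theory}
This section contains standard algebraic facts. We give the proofs in order to
fix the signs.

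\subsection{Graded Dixmier-Douady bundles}
By a \emph{D-D bundle} over a locally compact $G$-space $V$ we mean a locally
trivial bundle $\aA$ of graded $C^*$-algebras with a continuous action of $G$,
whose fibres are isomorphic to $\kK(\hat H)$ (even case) or to
$\kK(H)\ho\clif\cong\kK(H)\oplus\kK(H)$ (odd case). Here $\hat H$ and $H$ are
nonzero separable Hilbert spaces, and $\hat H$ is graded. Pull-backs and graded
tensor products of D-D bundles are D-D bundles. The algebra of sections
vanishing at infinity is $C_\aA(V)$, or $C_\aA$ when $V=M$. The twisted
$K$-theory and $K$-homology groups are
$$K^*_{G,\aA}(M)=K_*(C_\aA\rtimes G)\cong KK^*_G(\cc,C_\aA),\qquad
K_*^{G,\aA}(M)=KK_G^*(C_\aA,\cc),$$
where the isomorphism is the Green-Julg theorem \cite{Julg}.

An \emph{equivalence over $V$} from $\aA$ to $\aA'$ is a graded equivariant
Morita equivalence $C_\aA(V)$-$C_{\aA'}(V)$-bimodule on which the two actions
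of $C_0(V)$ agree. Equivalences can be pulled back, tensored and composed, and
we describe the results of these operations by their fibres. An equivalence
over $M$ defines an invertible class in $KK_{M\rtimes G}$.

For D-D bundles $\aA$ and $\bB$ over $M$, let
$\Delta:C_\aA\ho C_\bB\to C_{\aA\ho\bB}$ be the restriction to the diagonal. It
commutes with flips. For $n=[(N,F)]\in KK_{M\rtimes G}(C_\aA,C_{\aA'})$ we have
\begin{equation}\label{eqn:natural}
(n\otimes1_{C_\bB})\,\Delta=\Delta\,(n\otimes_M1_{C_\bB})
\end{equation}
in $KK_G$, since $(N\ho_{C(M)}C_\bB,F\ho1)$ represents both sides.

\subsection{The opposite bundle}
The fibre $\aA_x^{op}$ consists of the symbols $b^o$, for $b\in\aA_x$, with
$$a^ob^o=(-1)^{|a||b|}(ba)^o,\qquad (b^o)^*=(-1)^{|b|}(b^*)^o.$$
The map $\bar b\mapsto i^{|b|}(b^*)^o$ identifies the conjugate algebra of
$\aA_x$ with $\aA_x^{op}$.

We realize the canonical Morita trivializations of $\aA\ho\aA^{op}$ and
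$\aA^{op}\ho\aA$ by Hilbert-Schmidt operators (compare \cite{Mei}). Let
$S_x\subset\aA_x$ be the graded Hilbert space of Hilbert-Schmidt elements, for
the trace equal to $1$ on minimal projections. The automorphism group of a
fibre acts strongly continuously on this space, as one sees on elements of
finite rank. So the $S_x$ form an equivariant Hilbert bundle $S$. We make $S$ a
right $\aA\ho\aA^{op}$-module $\hH$ and a left $\aA^{op}\ho\aA$-module
$\hH^{op}$ by
\begin{align*}
\xi\cdot a&=\xi a,&\xi\cdot b^o&=(-1)^{|b||\xi|}b\xi&&(\xi\in\hH_x),\\
a\cdot\zeta&=a\zeta,&b^o\cdot\zeta&=(-1)^{|b||\zeta|}\zeta b&&
(\zeta\in\hH_x^{op}).
\end{align*}
Both actions respect adjoints, are faithful, and have image $\kK(S_x)$. For the
fibre $\kK(\hat H)$, this follows from $S_x=\hat H\ho\hat H^*$. For the fibre
$\clif$, the two generators act on $\cc^2$ by anticommuting self-adjoint
unitaries. A general odd fibre is a tensor product of these two cases. Thus
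$\hH$ is an equivalence from the trivial bundle $\cc$ to $\aA\ho\aA^{op}$, and
$\hH^{op}$ is an equivalence from $\aA^{op}\ho\aA$ to $\cc$.

\begin{lem}\label{lem:cancel}
For D-D bundles $\aA$, $\aA'$, $\bB$ over $M$, the map
$$KK_{M\rtimes G}(C_\aA,C_{\aA'})\to
KK_{M\rtimes G}(C_{\aA\ho\bB},C_{\aA'\ho\bB}),\qquad
n\mapsto n\otimes_M1_{C_\bB},$$
is bijective, and $n$ is invertible if its image is.
\end{lem}

\begin{proof}
Both $\bB\ho\bB^{op}$ and $\bB^{op}\ho\bB$ are equivalent to $\cc$. Hence the
functors $\cdot\otimes_MC_\bB$ and $\cdot\otimes_MC_{\bB^{op}}$ are inverse to
each other up to natural isomorphism.
\end{proof}

\begin{lem}\label{lem:zigzag}
In $KK_{M\rtimes G}(C_\aA,C_\aA)$ we have
$([\hH]\otimes_M1_{C_\aA})(1_{C_\aA}\otimes_M[\hH^{op}])=1$.
\end{lem}

\begin{proof}
We show that the composite equivalence is isomorphic to $\aA$. Suppose first
that $R=\aA_x$ is finite dimensional, so that $S_x=R$. The fibre of the
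composite is $\hH_x\otimes_{R^{op}}\hH_x^{op}$, with
$$a(\xi\otimes\zeta)=(-1)^{|a||\xi|}\xi\otimes a\zeta,\qquad
(\xi\otimes\zeta)a=(-1)^{|a||\zeta|}\xi a\otimes\zeta.$$
The map $T(\xi\otimes\zeta)=(-1)^{|\xi||\zeta|}\zeta\xi$ is the flip followed by
the multiplication $R\otimes_RR\to R$, so it is an even bimodule isomorphism.
Then $TT^*$ is multiplication by a positive invertible even central element of
$R$, that is, by a scalar $c>0$. So $c^{-1/2}T$ is unitary.

A general fibre $R$ is the closure of an increasing union of finite dimensional
corners $pRp$ with $p$ even. The inclusions preserve $T$ and all inner
products. Hence $c$ is the same for all these corners, and $c^{-1/2}T$ extends
to a unitary. The construction is natural under isomorphisms of $R$, so it is
constant in local trivializations and commutes with $G$.
\end{proof}

In the even case, $\hH$ and $\hH^{op}$ are the modules written out in
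\cite[\S3.9]{Tu}. In the odd case their gradings are left implicit there. Ours
satisfy Lemma~\ref{lem:zigzag}, which is the normalization used in that paper.

\section{Poincar\'e duality}
\subsection{Kasparov's elements}
Fix an invariant Riemannian metric on $M$, with distance $\rho$. Let $\tau$ be
the complex Clifford bundle of $T^*M$; it is a D-D bundle. The Dirac element
$D\in KK_G(C_\tau,\cc)$ is the class of $d+d^*$ on $L^2$ differential forms. A
real covector acts on forms by exterior multiplication plus its adjoint.

For $r>0$ less than the injectivity radius, put
$U=\{(x,y)\in M\times M\mid\rho(x,y)<r\}$. We identify $M$ with the diagonal in
$U$. For $(x,y)\in U$, let $t\mapsto p_t(x,y)$ be the minimal geodesic with
$p_0(x,y)=x$ and $p_1(x,y)=y$. The section $\Theta=r^{-1}\rho\,d_y\rho$ of
$p_1^*\tau$ is odd, self-adjoint and invariant, and
$$1-\Theta^2=1-\rho^2/r^2\in C_0(U).$$
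As $C_{p_1^*\tau}(U)$ is an ideal in $C(M)\otimes C_\tau$, we obtain
$$\theta=[(C_{p_1^*\tau}(U),\Theta)]\in
KK_{M\rtimes G}(C(M),C(M)\otimes C_\tau),$$
where $C(M)$ acts in the variable $x$. Letting $r$ vary shows that this class
does not depend on $r$. As in \cite{Tu}, we use the following form of Bott
periodicity for the family of small balls in $M$.

\begin{them}[{\cite[Theorem~4.8]{Kas88}}]\label{thm:bott}
$\theta\,(1_{C(M)}\otimes D)=1$ in $KK_{M\rtimes G}(C(M),C(M))$.
\end{them}

\subsection{The twisted elements}
Let $\aA$ be a D-D bundle over $M$. From now on we write
$$X=C_\aA,\qquad Y=C_{\tau\ho\aA^{op}}.$$
The class $m_\aA=1_{C_\tau}\otimes_M[\hH^{op}]\in
KK_{M\rtimes G}(Y\otimes_MX,C_\tau)$ is invertible. We define the pairing
$$\varepsilon_\aA=\Delta\,m_\aA\,D\in KK_G(Y\ho X,\cc).$$
To twist $\theta$, we need to extend $\hH$ off the diagonal.

\begin{defn}
An equivalence $P$ over $U$ from $\cc$ to $p_0^*\aA\ho p_1^*\aA^{op}$ is
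\emph{admissible} if $[P|_M]=[\hH]$ in
$KK_{M\rtimes G}(C(M),C_{\aA\ho\aA^{op}})$.
\end{defn}

\begin{lem}\label{lem:extend}
If $r$ is small enough, an admissible equivalence exists.
\end{lem}

\begin{proof}
The nonzero positive even elements of $S_x\subset\aA_x$ form a nonempty convex
cone. A partition of unity gives a continuous section of $S$ with values in
these cones. By positivity, its average over $G$ vanishes nowhere. Normalizing,
we get an invariant even section $\xi$ of $\hH$ of length $1$. Then
$e_0=\langle\xi,\xi\rangle\in C_{\aA\ho\aA^{op}}$ is an invariant even
projection, of rank one in each fibre. The map $e_0c\mapsto\xi\cdot c$ is an
isomorphism $e_0C_{\aA\ho\aA^{op}}\cong\hH$.

We extend $e_0$ by the usual functional calculus argument. Lift it through
$\Delta$ to an even self-adjoint element $f\in C_\aA\ho C_{\aA^{op}}$, and
average to make $f$ invariant. The continuous function
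$\|f(x,y)^2-f(x,y)\|$ vanishes on the diagonal, so it is less than $1/4$ on $U$
if $r$ is small. For $(x,y)\in U$ the spectrum of $f(x,y)$ then avoids $1/2$.
Hence $e=1_{(1/2,\infty)}(f)$ is a continuous invariant field of even
projections on $U$ extending $e_0$.

Every point of $U$ is joined to the diagonal by a path in $U$. So each fibre
$\aA_x\ho\aA_y^{op}$ is an algebra of compact operators in which $e(x,y)$ has
rank one. Thus $e$ is a full projection in the multiplier algebra of
$J=C_{p_0^*\aA\ho p_1^*\aA^{op}}(U)$, and $eJe\cong C_0(U)$. Take $P=eJ$.
\end{proof}

Let $P$ be any admissible equivalence. After a flip of two factors,
$p_1^*\tau\ho P$ is an equivalence from $p_1^*\tau$ to
$p_0^*\aA\ho p_1^*(\tau\ho\aA^{op})$. The section algebra of the latter bundle
is an ideal in $X\ho Y$, so we may set
$$\theta^\aA=[(p_1^*\tau\ho P,\Theta\ho1)]\in KK_G(\cc,X\ho Y).$$

\subsection{The duality maps}
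For graded separable $G$-$C^*$-algebras $A$ and $B$, define
\begin{align*}
\mu&:KK_G(A,X\ho B)\to KK_G(Y\ho A,B),&
\mu(\alpha)&=(1_Y\otimes\alpha)(\varepsilon_\aA\otimes1_B),\\
\nu&:KK_G(Y\ho A,B)\to KK_G(A,X\ho B),&
\nu(\beta)&=(\theta^\aA\otimes1_A)(1_X\otimes\beta).
\end{align*}

Let us check that these are the maps of \cite[\S3.4]{Tu}. There,
$KK_G(A,X\ho B)$ is identified with $KK_{M\rtimes G}(C(M)\otimes A,X\ho B)$ by
letting $C(M)$ act on a cycle $(N,F)$ through $X$. The map $\mu$ is
$\sigma_{M,Y}$ followed by the products with $m_\aA$ and $D$. Now
$\sigma_{M,Y}(\alpha)$ and $(1_Y\otimes\alpha)(\Delta\otimes1_B)$ are both
represented by $(Y\ho_{C(M)}N,1\ho F)$, so the two definitions of $\mu$ agree.

Tu's map $\nu$ is ours for a particular $P$. He stabilizes $\aA$ and chooses a
continuous equivariant family of isomorphisms
$u_{t,x,y}:\aA_x\to\aA_{p_t(x,y)}$, understood to start at the identity. His $P$
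is $p_0^*\hH$ composed with $1\ho u_1^{op}$. It is admissible, because the
$u_{t,x,x}$ give a homotopy from $\hH$ to $P|_M$.

\subsection{The main theorem}
\begin{them}[{\cite[Theorem~3.1]{Tu}}]\label{thm:main}
Let $\aA$ be a graded D-D bundle, even or odd, over a compact manifold $M$,
equivariant under a compact Lie group $G$. For all graded separable
$G$-$C^*$-algebras $A$, $B$ and every admissible $P$, the maps $\mu$ and $\nu$
are mutually inverse isomorphisms
$$KK_G^*(A,C_\aA\ho B)\cong KK_G^*(C_{\tau\ho\aA^{op}}\ho A,B).$$
There is also an isomorphism
$$KK_G^*(C_\aA\ho A,B)\cong KK_G^*(A,C_{\tau\ho\aA^{op}}\ho B).$$
In particular, $K^*_{G,\aA}(M)\cong K_*^{G,\tau\ho\aA^{op}}(M)$ and
$K_*^{G,\aA}(M)\cong K^*_{G,\tau\ho\aA^{op}}(M)$.
\end{them}

We deduce the theorem from one identity, valid for every $\aA$ and every
admissible $P$:
\begin{equation}\label{eqn:key}
(\theta^\aA\otimes1_X)(1_X\otimes\varepsilon_\aA)=1_X\in KK_G(X,X).
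\end{equation}
It is proved in subsection~\ref{subsec:key}.

\subsection{Proof of $\nu\circ\mu=\Id$}
Let $\alpha\in KK_G(A,X\ho B)$. By (\ref{eqn:interchange}) and (\ref{eqn:key}),
\begin{align*}
\nu(\mu(\alpha))
&=(\theta^\aA\otimes1_A)(1_{X\ho Y}\otimes\alpha)
(1_X\otimes\varepsilon_\aA\otimes1_B)\\
&=\alpha\,(\theta^\aA\otimes1_{X\ho B})(1_X\otimes\varepsilon_\aA\otimes1_B)
=\alpha.
\end{align*}

\subsection{Proof of $\mu\circ\nu=\Id$}
Since $\nu\circ\mu=\Id$, it suffices to show that $\mu$ is surjective. Consider
the dual twist $\bB=\tau\ho\aA^{op}$. Then $C_\bB=Y$, and we put
$Z=C_{\tau\ho\bB^{op}}$. The two classes
$$m_\bB\in KK_{M\rtimes G}(Z\otimes_MY,C_\tau),\qquad
s\,m_\aA\in KK_{M\rtimes G}(X\otimes_MY,C_\tau)$$
are invertible. By Lemma~\ref{lem:cancel}, there is an invertible
$n\in KK_{M\rtimes G}(Z,X)$ such that $m_\bB=(n\otimes_M1_Y)\,s\,m_\aA$.
Multiply by $\Delta$ on the left and by $D$ on the right. By
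(\ref{eqn:natural}), this gives
$$\varepsilon_\bB=(n\otimes1_Y)\,s\,\varepsilon_\aA.$$

Lemma~\ref{lem:extend} provides an element $\theta^\bB\in KK_G(\cc,Y\ho Z)$.
Put $\eta=\theta^\bB(1_Y\otimes n)\in KK_G(\cc,Y\ho X)$. The identity
(\ref{eqn:key}) \emph{for the bundle $\bB$} now reads
$$(\eta\otimes1_Y)(1_Y\otimes s\varepsilon_\aA)=1_Y.$$
Let $w$ be the graded permutation reversing the three factors of
$Y\ho X\ho Y$. By naturality of flips, $(\eta\otimes1_Y)w=1_Y\otimes\eta s$ and
$w(\varepsilon_\aA\otimes1_Y)=1_Y\otimes s\varepsilon_\aA$. Therefore
$$(1_Y\otimes\eta s)(\varepsilon_\aA\otimes1_Y)=1_Y.$$
Given $\beta\in KK_G(Y\ho A,B)$, set
$\alpha=(\eta s\otimes1_A)(1_X\otimes\beta)$. By (\ref{eqn:interchange}),
\begin{align*}
\mu(\alpha)
&=(1_Y\otimes\eta s\otimes1_A)(1_{Y\ho X}\otimes\beta)
(\varepsilon_\aA\otimes1_B)\\
&=(1_Y\otimes\eta s\otimes1_A)(\varepsilon_\aA\otimes1_{Y\ho A})\,\beta=\beta.
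\end{align*}
This proves the first isomorphism of Theorem~\ref{thm:main}. For the second,
apply the first to $\bB$ and use the invertible class $n$:
$$KK_G^*(A,Y\ho B)\cong KK_G^*(Z\ho A,B)\cong KK_G^*(X\ho A,B).$$
The last two assertions are the case $A=B=\cc$.

\begin{rmk}
If $\aA$ is trivial, then $\bB=\tau$. So even in the untwisted case, allowing
twists in (\ref{eqn:key}) is what removes the need for a rotation homotopy.
\end{rmk}

\subsection{Proof of (\ref{eqn:key})}\label{subsec:key}
Let $E$ be the composite of the following equivalences over $U$:
$$p_1^*\aA\xrightarrow{\ P\ho1\ }p_0^*\aA\ho p_1^*\aA^{op}\ho p_1^*\aA
\xrightarrow{\ 1\ho p_1^*\hH^{op}\ }p_0^*\aA.$$
Thus $E_{x,y}$ is an $\aA_y$-$\aA_x$-bimodule. Since $P$ is admissible,
Lemma~\ref{lem:zigzag} gives $[E|_M]=1_X$.

The left-hand side of (\ref{eqn:key}) is $\kappa\,(1_X\otimes D)$, where
$$\kappa=(\theta^\aA\otimes1_X)(1_X\otimes\Delta)(1_X\otimes m_\aA)
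\in KK_G(X,X\ho C_\tau).$$
We compute $\kappa$ by (\ref{eqn:elementary}). The module of
$\theta^\aA\otimes1_X$ has fibre $\tau_y\ho P_{x,y}\ho\aA_z$ at
$(x,y,z)\in U\times M$. The second factor restricts it to $z=y$, and the third
composes it with $\hH^{op}_y$. Hence
$$\kappa=[(p_1^*\tau\ho E,\Theta\ho1)],$$
where $a\in X$ acts on the fibre $\tau_y\ho E_{x,y}$ by $1\ho a(y)$.

Now pull $E$ back by the equivariant map $U\times[0,1]\to U$,
$(x,y,t)\mapsto(x,p_t(x,y))$, and tensor with $p_1^*\tau$. We obtain an
equivalence $N$ over $U\times[0,1]$ with fibres
$$N_{x,y,t}=\tau_y\ho E_{x,\,p_t(x,y)}.$$
The algebra acting on the right is $\tau_y\ho\aA_x\cong\aA_x\ho\tau_y$, which
does not depend on $t$. So $N$ is a Hilbert module over an ideal of
$C([0,1],X\ho C_\tau)$, and hence over that algebra. Its compact operators are
the sections of the bundle $\tau_y\ho\aA_{p_t(x,y)}$ which vanish at infinity
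on $U\times[0,1]$.

Let $a\in X$ act on $N$ by $1\ho a(p_t(x,y))$. This representation is
equivariant. The operator $\Theta(x,y)\ho1$ is odd, self-adjoint and invariant,
and its graded commutator with each $a$ is zero. Finally,
$$(1-\Theta^2)\ho a(p_t(x,y))
=\bigl(1-\rho(x,y)^2/r^2\bigr)\,\bigl(1\ho a(p_t(x,y))\bigr)$$
vanishes at infinity, so it is compact. Thus $(N,\Theta\ho1)$ is a homotopy of
Kasparov $X$-$(X\ho C_\tau)$-cycles.

At $t=1$ it gives $\kappa$. At $t=0$ the fibre is $\tau_y\ho E_{x,x}$ and $a$
acts by $1\ho a(x)$. By (\ref{eqn:elementary}), this cycle represents
$(1_X\otimes_M\theta)([E|_M]\otimes1_{C_\tau})$. As $[E|_M]=1_X$, we conclude
that $\kappa=1_X\otimes_M\theta$. Theorem~\ref{thm:bott} now yields
$$\kappa\,(1_X\otimes D)=1_X\otimes_M\bigl(\theta\,(1_{C(M)}\otimes D)\bigr)
=1_X.$$
This proves (\ref{eqn:key}) and completes the proof of
Theorem~\ref{thm:main}.\hfill$\Box$

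\end{document}
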